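\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,cite}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\title[Vanishing viscosity with inflow/outflow: a short proof]
{A short proof of the vanishing viscosity limit for incompressible flows with inflow/outflow boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mazzucato, Wang, and Wei (arXiv:2510.01101) on the vanishing viscosity limit for the incompressible Navier-Stokes equations in a bounded domain with oblique injection and suction. We obtain the same $L^2$ and $H^1$ rates, at leading order and at first order, with the same correctors. A single formula, written with the distance to the outflow boundary, defines both boundary layer correctors. A single identity replaces the computations in curvilinear coordinates, and a single energy estimate covers both orders. An appendix supplies a proof that the first-order interior corrector is smooth.
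\end{abstract}

\maketitle

\section{Introduction}

This paper is about slightly viscous incompressible flow in a bounded three-dimensional domain whose walls let fluid in and out.

The Navier-Stokes equations (NSE) admit more boundary conditions than the Euler equations (EE), so a boundary layer forms as the viscosity $\epsilon$ tends to zero. At an impermeable no-slip wall, it is not known in general whether viscous solutions converge to inviscid ones (see \cite{Kato} and the survey \cite{MM}). Permeable walls are more favorable. For the EE one prescribes the whole velocity at inflow and its normal component at outflow, and regular solutions exist for a short time if the data are compatible \cite{AKM,GKM}. The mismatch with the NSE is then confined to the outflow boundary, where suction keeps the layer at thickness $\epsilon$.

Convergence in $L^2$ in this setting goes back to Alekseenko \cite{Alekseenko}. For injection and suction normal to the wall, the layer was described by Temam and Wang \cite{TW} in a channel, and by Gie, Hamouda, and Temam \cite{GHT}, to first order, in a curved domain. Tangential boundary velocities were allowed by Lombardo and Sammartino \cite{LS} for a linearized problem and by Gulas and Kelliher \cite{GuK} for the nonlinear one. Mazzucato, Wang, and Wei \cite{MWW} justified the expansion to first order for oblique data in a general domain. (See also \cite{YMMV} for the dissipation near the outflow, and \cite{MWWWW} for steady flow in a half-plane.) The proof in \cite{MWW} builds the correctors chart by chart and patches them with a partition of unity. It writes the equations with Christoffel symbols, solves for the first-order layer explicitly, and examines the error term by term at each order.

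Here we prove the main theorem of \cite{MWW} (Theorem \ref{t:main} below) without those computations. The point is that the error never has to be known, only the class it belongs to. We use a class $\cE$ of terms that are either $O(\epsilon)$, or bounded and concentrated in the layer. Modulo $\cE$, the operator $\partial_t+W\cdot\nabla-\epsilon\Delta$ acts on a corrector as an ordinary differential operator in the stretched normal variable, for each advecting field $W$ that arises (Lemma \ref{l:key}). Curvature and the nonlinear interactions all fall into $\cE$. Applying this identity once puts the error of the leading approximation in $\cE$. Applying it again puts the error of the next one in $\epsilon\cE$, up to a gradient. An error in $\epsilon^j\cE$ gives the rate $\epsilon^{j+1}$ (Proposition \ref{p:stab}).

The rates are not new, and neither is the plan of correcting the Euler flow and closing an energy estimate with Hardy's inequality, which is that of \cite{TW,GHT,MWW}. Writing a corrector as a curl is the device of Kato \cite{Kato}, also used in \cite{MWW}. Profiles that depend on both the full space variable and a stretched distance, and the division by the distance in \eqref{vanish}, come from the hyperbolic theory of Gu\`es \cite{Gues} and Grenier and Gu\`es \cite{GG}, and from the work of Iftimie and Sueur \cite{IS} on Navier conditions. Our contribution is to combine these tools so that the theorem reduces to Lemma \ref{l:key}.

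Section \ref{s:prelim} states the theorem and introduces $\cE$. Section \ref{s:Prandtl} defines the correctors and proves the basic identity. Section \ref{s:Sobolev} contains the energy estimate and the leading-order rates, and Section \ref{s:correctors} the first-order rates. The first-order interior corrector solves a linearized Euler problem, whose smooth solvability is stated without proof in \cite{MWW}. For completeness, we prove it in Appendix \ref{s:app}.

We write $L^pX$ for $L^p(0,T;X(\Omega))$ and $\|\cdot\|$ for the norm of $L^2(\Omega)$. Throughout, $0<\epsilon\le1$, and $C,c$ are positive constants independent of $\epsilon$. Smooth means $C^\infty$ up to the boundary and up to $t=0$.

\section{Formulation of the Problem and Preliminaries}\label{s:prelim}

\subsection{The setting and the main result}

Let $\Omega\subset\mathbb{R}^3$ be a smooth bounded domain with outward unit normal $n$. Its boundary $\Gamma$ is the disjoint union of two closed surfaces, the outlet $\Gamma_-$ and the inlet $\Gamma_+$. The NSE and the EE are
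\begin{equation}\label{NSE}
\begin{cases}
\partial_tu^\epsilon+u^\epsilon\cdot\nabla u^\epsilon-\epsilon\Delta u^\epsilon+\nabla p^\epsilon=f,\qquad \dv u^\epsilon=0,\\
u^\epsilon|_{\Gamma_-}=\alpha,\qquad u^\epsilon|_{\Gamma_+}=\beta,\qquad u^\epsilon|_{t=0}=u_0,
\end{cases}
\end{equation}
and
\begin{equation}\label{EE}
\begin{cases}
\partial_tu^0+u^0\cdot\nabla u^0+\nabla p^0=f,\qquad \dv u^0=0,\\
u^0\cdot n|_{\Gamma_-}=\alpha\cdot n,\qquad u^0|_{\Gamma_+}=\beta,\qquad u^0|_{t=0}=u_0.
\end{cases}
\end{equation}
The data $f,u_0,\alpha,\beta$ are smooth and independent of $\epsilon$, the total flux through $\Gamma$ is zero, and
\[
a:=\alpha\cdot n\ge\alpha_0>0\ \text{ on }\Gamma_-,\qquad \beta\cdot n<0\ \text{ on }\Gamma_+.
\]
We keep the standing hypothesis of \cite[Section 2.1]{MWW} that the data are compatible, so that both systems have smooth solutions for a short time:
\begin{equation}\label{H}
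u^0\text{ is smooth on some }[0,T_0],\quad\text{and each }u^\epsilon\text{ is smooth on some }[0,T_\epsilon].
\end{equation}

Let $\cU$ be a smooth divergence-free extension of the boundary data, and set $v^\epsilon=u^\epsilon-\cU$ and $v^0=u^0-\cU$. No lower bound on $T_\epsilon$ is needed, because we allow $u^\epsilon$ to be any Leray-Hopf solution on $[0,T_0]$. This means a weak solution for which $v^\epsilon\in C_wL^2\cap L^2H^1_0$ satisfies the energy inequality (see \cite[Section 2.1]{YMMV}).

The slip of the Euler flow at the outlet is the tangent field
\[
b:=v^0|_{\Gamma_-}=u^0|_{\Gamma_-}-\alpha .
\]
The two compatibility conditions in the theorem of \cite{MWW} are
\begin{align}
b|_{t=0}&=0,\label{C0}\\
\partial_tb|_{t=0}&=0.\label{C1}
\end{align}

\begin{Theorem}[{\cite[Theorem 2.1]{MWW}}]\label{t:main}
In the setting above, assume \eqref{C0}. There are $T\in(0,T_0]$ and $C>0$, independent of $\epsilon$, such that
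\begin{equation}\label{rate0}
\begin{cases}
\|v^\epsilon-(v^0+\varphi^0)\|_{L^\infty L^2}\le C\epsilon,\\
\|v^\epsilon-(v^0+\varphi^0)\|_{L^2H^1}\le C\epsilon^{1/2}.
\end{cases}
\end{equation}
If \eqref{C1} holds as well, then
\begin{equation}\label{rate1}
\begin{cases}
\|v^\epsilon-(v^0+\varphi^0)-\epsilon(v^1+\varphi^1)\|_{L^\infty L^2}\le C\epsilon^2,\\
\|v^\epsilon-(v^0+\varphi^0)-\epsilon(v^1+\varphi^1)\|_{L^2H^1}\le C\epsilon^{3/2}.
\end{cases}
\end{equation}
Here $\varphi^0$, $v^1$, and $\varphi^1$ are given by \eqref{phi0}, \eqref{bulk}, and \eqref{phi1}.
\end{Theorem}

\begin{Remark}
Any $T\le T_0$ satisfying \eqref{time} will do. Remark \ref{r:same} matches our correctors with those of \cite{MWW}. The part of \eqref{H} that concerns $u^\epsilon$ is used only in Appendix \ref{s:app}, to show that $v^1$ is smooth. Read literally, it also implies \eqref{C0} and \eqref{C1}. We list these separately because Sections \ref{s:Prandtl}--\ref{s:correctors} need only them and the smoothness of $u^0$ and, for \eqref{rate1}, of $v^1$.
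\end{Remark}

\subsection{Boundary layer profiles}

Let $d(x)=\operatorname{dist}(x,\Gamma_-)$. Fix $\delta>0$ so small that $(y,s)\mapsto y-sn(y)$ is a diffeomorphism of $\Gamma_-\times[0,\delta]$ onto the collar $\{d\le\delta\}$, and the collar does not meet $\Gamma_+$. In the collar, $\nu:=\nabla d$ is a smooth unit field, equal to $-n$ on $\Gamma_-$. We extend $a$ to the collar as a constant along each normal.

A \emph{profile} is a smooth function $F(t,x,z)$ on $[0,T_0]\times\overline\Omega\times[0,\infty)$, independent of $\epsilon$, that vanishes for $d(x)\ge3\delta/4$ and decays exponentially in $z$ together with each of its derivatives. We write
\[
[F](t,x)=F\bigl(t,x,d(x)/\epsilon\bigr).
\]
Let $\cE$ be the set of finite sums of terms
\[
\epsilon^j[F]\quad(j\ge0),\qquad\qquad \epsilon^jg\quad(j\ge1),
\]
where $j$ is an integer, $F$ is a profile, and $g(t,x)$ is smooth and independent of $\epsilon$. We use the same notation for vector fields, and write $A\equiv B$ when $A-B\in\cE$. The class $\cE$ is closed under products and under multiplication by $\epsilon$ or by a fixed smooth function. Each $R\in\cE$ satisfies
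\begin{equation}\label{size}
|R|\le C\bigl(\epsilon+e^{-cd/\epsilon}\bigr).
\end{equation}

Two rules are all we need. The first is the chain rule,
\begin{equation}\label{chain}
\partial_i[F]=\epsilon^{-1}\nu_i[F_z]+[\partial_iF],
\end{equation}
where $\partial_iF$ is taken at fixed $z$. It shows that $\epsilon\partial_i$, like $\partial_t$, maps $\cE$ into itself. The second is
\begin{equation}\label{vanish}
F=0\ \text{ for }x\in\Gamma_-\quad\Longrightarrow\quad[F]\in\epsilon\cE .
\end{equation}
Indeed, $F/d$ is then a profile by Taylor's formula, and $[F]=\epsilon[zF/d]$.

A vector profile $\Phi$ is \emph{tangential} if $\Phi\cdot\nu=0$. We extend a tangent field $\phi$ on $\Gamma_-$, which may depend on $t$ and $z$, by
\begin{equation}\label{ext}
\widetilde\phi\bigl(y-sn(y)\bigr)=\rho(s)\bigl(\phi-s\,\partial_\phi n\bigr)(y).
\end{equation}
Here $\partial_\phi n$ is the derivative of $n$ in the direction $\phi$, and $\rho$ is a smooth cutoff equal to $1$ for $s\le\delta/2$ and to $0$ for $s\ge3\delta/4$. Then $\widetilde\phi\cdot\nu=0$. The term $s\,\partial_\phi n$ plays no role in the proof. It is there so that our correctors agree with those of \cite{MWW}.

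\section{The Prandtl Equation and the Leading Corrector}\label{s:Prandtl}

To a tangential profile $\Phi$ we associate the corrector
\begin{equation}\label{corr}
\cC\Phi=-\epsilon\curl\Bigl(\nu\times\int_0^{d/\epsilon}\Phi(t,x,z)\,dz\Bigr).
\end{equation}
It is divergence-free and vanishes near $\Gamma_+$. By the chain rule and $-\nu\times(\nu\times\Phi)=\Phi$,
\[
\cC\Phi=[\Phi]-\epsilon\,\curl_x\Bigl(\nu\times\int_0^z\Phi\Bigr)\Big|_{z=d/\epsilon}.
\]
The last term is zero where $d=0$. Hence
\begin{equation}\label{trace}
\cC\Phi=\Phi|_{z=0}\quad\text{on }\Gamma_-.
\end{equation}
Writing $\int_0^z=\int_0^\infty-\int_z^\infty$, we also get
\begin{equation}\label{split}
\cC\Phi=[\Phi]+\epsilon[\Psi]+\epsilon\zeta,
\end{equation}
where $\Psi=\curl_x(\nu\times\int_z^\infty\Phi)$ is a profile and $\zeta=-\curl(\nu\times\int_0^\infty\Phi)$ is a fixed smooth field. In particular, $\cC\Phi\in\cE$.

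\begin{Lemma}\label{l:key}
Let $\varphi=\cC\Phi$. Let $W=v+\cC\Phi_*+\epsilon W_*$, where $v$ is a fixed smooth field, $\Phi_*$ is a tangential profile, and $W_*$ is the sum of a fixed smooth field and an element of $\cE$. Then
\begin{align}
\partial_i\varphi&\equiv\epsilon^{-1}\nu_i[\Phi_z],\label{grad}\\
W\cdot\nabla\varphi&\equiv0&&\text{if }v\cdot n=0\text{ on }\Gamma_-,\label{key0}\\
(\partial_t+W\cdot\nabla-\epsilon\Delta)\varphi&\equiv-\epsilon^{-1}[\Phi_{zz}+a\Phi_z]&&\text{if }v\cdot n=a\text{ on }\Gamma_-.\label{key}
\end{align}
\end{Lemma}

\begin{proof}
Differentiating \eqref{split} gives \eqref{grad} and $\partial_t\varphi\equiv0$. Applying $\epsilon\partial_i$ to \eqref{grad} and summing over $i$ gives $\epsilon\Delta\varphi\equiv\epsilon^{-1}[\Phi_{zz}]$. Since $\Phi_*\cdot\nu=0$, formula \eqref{split} shows that $W\cdot\nu-v\cdot\nu$ carries a factor $\epsilon$. Thus, by \eqref{grad},
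\[
W\cdot\nabla\varphi\equiv\epsilon^{-1}(W\cdot\nu)[\Phi_z]\equiv\epsilon^{-1}[(v\cdot\nu)\Phi_z].
\]
On $\Gamma_-$ we have $v\cdot\nu=-v\cdot n$. By \eqref{vanish}, we may therefore replace $v\cdot\nu$ by $0$ in the first case and by $-a$ in the second.
\end{proof}

By \eqref{key}, the Prandtl equation of the problem is $\Phi_{zz}+a\Phi_z=0$. We take the solution that cancels the slip:
\begin{equation}\label{phi0}
\Phi^0=-e^{-az}\,\widetilde b,\qquad\varphi^0=\cC\Phi^0,\qquad U^0=u^0+\varphi^0.
\end{equation}
The field $U^0$ is divergence-free. By \eqref{trace} and \eqref{C0}, it has the boundary and initial values of $u^\epsilon$.

We measure the error of an approximate solution $U$ by
\[
\cN(U)=\partial_tU+U\cdot\nabla U-\epsilon\Delta U+\nabla p^0-f.
\]
Then $\cN(u^0)=-\epsilon\Delta u^0$, and
\begin{equation}\label{increment}
\cN(U+V)-\cN(U)=\bigl(\partial_t+(U+V)\cdot\nabla-\epsilon\Delta\bigr)V+V\cdot\nabla U.
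\end{equation}
So \eqref{key}, with $W=U^0$, yields
\begin{equation}\label{res0}
\cN(U^0)=(\partial_t+U^0\cdot\nabla-\epsilon\Delta)\varphi^0+\varphi^0\cdot\nabla u^0-\epsilon\Delta u^0\equiv0.
\end{equation}
Finally, \eqref{grad} and the inequality $z^2e^{-z}\le1$ give, for $t\le T$,
\begin{equation}\label{shear}
|\nabla U^0|\le C+\frac{a|\widetilde b|}{\epsilon}e^{-ad/\epsilon}\le C+\frac{\kappa\epsilon}{d^2},
\qquad\kappa:=\sup_{t\le T,\ d\le\delta}\frac{|\widetilde b|}{a}.
\end{equation}

\section{Sobolev Estimates}\label{s:Sobolev}

Hardy's inequality provides a constant $C_H=C_H(\Omega)$ such that $\|w/d\|^2\le C_H\|\nabla w\|^2$ for all $w\in H_0^1(\Omega)$. By \eqref{C0}, $\kappa\to0$ as $T\to0$. We fix $T\in(0,T_0]$ with
\begin{equation}\label{time}
C_H\kappa\le1/4.
\end{equation}

\begin{Proposition}\label{p:stab}
Let $U$ be a smooth divergence-free field, depending on $\epsilon$, with the boundary and initial values of $u^\epsilon$. Suppose that $|\nabla U|\le C+\kappa\epsilon/d^2$ for $t\le T$, and that $R:=\cN(U)+\nabla\pi\in\epsilon^j\cE$ for some smooth $\pi$ and some $j\ge0$. Then
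\[
\|u^\epsilon-U\|_{L^\infty L^2}+\epsilon^{1/2}\|u^\epsilon-U\|_{L^2H^1}\le C\epsilon^{j+1}.
\]
\end{Proposition}

\begin{proof}
The difference $w=u^\epsilon-U$ is divergence-free, vanishes on $\Gamma$ and at $t=0$, and solves
\[
\partial_tw+u^\epsilon\cdot\nabla w-\epsilon\Delta w+\nabla(p^\epsilon-p^0-\pi)=-w\cdot\nabla U-R.
\]
Multiplying by $w$ gives
\begin{equation}\label{energy}
\frac12\|w(t)\|^2+\epsilon\int_0^t\|\nabla w\|^2\le\int_0^t\!\int_\Omega\bigl(|\nabla U||w|^2+|R||w|\bigr).
\end{equation}
For a Leray-Hopf solution, \eqref{energy} is justified as in weak-strong uniqueness \cite{Serrin}. One expands $\|v^\epsilon-(U-\cU)\|^2$, and uses the energy inequality for $\|v^\epsilon\|^2$ and the weak formulation, tested with $U-\cU$, for the cross term.

By Hardy's inequality and \eqref{time},
\[
\int_\Omega|\nabla U||w|^2\le C\|w\|^2+\frac\epsilon4\|\nabla w\|^2.
\]
By \eqref{size}, the bound $\|d\,e^{-cd/\epsilon}\|\le C\epsilon^{3/2}$, and Hardy's inequality again,
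\[
\int_\Omega|R||w|\le C\epsilon^{j+1}\|w\|+C\epsilon^{j+3/2}\|w/d\|
\le C\epsilon^{2j+2}+\|w\|^2+\frac\epsilon4\|\nabla w\|^2.
\]
We insert both bounds in \eqref{energy}, absorb the gradient terms on the left, and apply Gr\"onwall's lemma.
\end{proof}

By \eqref{res0} and \eqref{shear}, the proposition applies to $U^0$ with $j=0$ and $\pi=0$. Since $u^\epsilon-U^0=v^\epsilon-(v^0+\varphi^0)$, this proves \eqref{rate0}.

\section{First-Order Correctors}\label{s:correctors}

We now assume \eqref{C1} too. By \eqref{res0} and the definition of $\cE$, there are a profile $M$ and a fixed smooth field $g$ such that
\begin{equation}\label{Mg}
\cN(U^0)+[M]+\epsilon g\in\epsilon\cE.
\end{equation}
We remove $g$ with an interior corrector and $M$ with a layer.

\subsection{The interior corrector}

Let $\cL v=\partial_tv+u^0\cdot\nabla v+v\cdot\nabla u^0$. Away from $\Gamma_-$, formula \eqref{split} reduces $\varphi^0$ to $\epsilon\zeta^0$ up to exponentially small terms, where $\zeta^0=\curl(\nu\times\widetilde b/a)$. Comparing \eqref{res0} with \eqref{Mg} there shows that $g=\Delta u^0-\cL\zeta^0$. We let $(v^1,p^1)$ be the smooth solution (Proposition \ref{p:bulk}) of
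\begin{equation}\label{bulk}
\begin{cases}
\cL v^1+\nabla p^1=g,\qquad\dv v^1=0,\\
v^1\cdot n|_{\Gamma_-}=0,\qquad v^1|_{\Gamma_+}=0,\qquad v^1|_{t=0}=0.
\end{cases}
\end{equation}

\subsection{The first-order Prandtl equation}

On $\Gamma_-$, let $M^\tau=M-(M\cdot\nu)\nu$ and
\[
\phi^1(z)=-e^{-az}v^1+\int_0^ze^{-a(z-s)}\int_s^\infty M^\tau(r)\,dr\,ds,
\]
where $t$ and $y\in\Gamma_-$ are parameters. This field is tangent to $\Gamma_-$, and it decays exponentially with all its derivatives because $a\ge\alpha_0$. It solves
\begin{equation}\label{Prandtl1}
\phi^1_{zz}+a\phi^1_z=-M^\tau,\qquad\phi^1|_{z=0}=-v^1.
\end{equation}
We set
\begin{equation}\label{phi1}
\Phi^1=\widetilde{\phi^1},\qquad\varphi^1=\cC\Phi^1,\qquad V=v^1+\varphi^1,\qquad U^1=U^0+\epsilon V.
\end{equation}
The field $V$ is divergence-free, and it vanishes on $\Gamma$ by \eqref{trace}.

It also vanishes at $t=0$. To see this, note that \eqref{Mg} gives
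\[
M(t,y,z)=-\lim_{\epsilon\to0}\cN(U^0)\bigl(t,y-\epsilon zn(y)\bigr),\qquad y\in\Gamma_-.
\]
At $t=0$, conditions \eqref{C0} and \eqref{C1} give $\varphi^0=\partial_t\varphi^0=0$, so that $\cN(U^0)=-\epsilon\Delta u_0$. Hence $M|_{\Gamma_-}$, $\phi^1$, and $V$ are zero at $t=0$.

The normal part of $M$ goes into the pressure. With $q^1=-[\int_z^\infty M\cdot\nu]$, the chain rule gives
\begin{equation}\label{pressure}
\epsilon\nabla q^1-[(M\cdot\nu)\nu]\in\epsilon\cE.
\end{equation}

\subsection{First-order Sobolev estimates}

By \eqref{increment},
\begin{align*}
\epsilon^{-1}\bigl(\cN(U^1)-\cN(U^0)\bigr)
={}&(\partial_t+U^1\cdot\nabla-\epsilon\Delta)\varphi^1+V\cdot\nabla\varphi^0\\
&+(\partial_t+U^1\cdot\nabla-\epsilon\Delta)v^1+V\cdot\nabla u^0\\
\equiv{}&-\epsilon^{-1}[\Phi^1_{zz}+a\Phi^1_z]+\cL v^1.
\end{align*}
For the first line we used \eqref{key} with $W=U^1$ and \eqref{key0} with $W=V$. For the second we used $U^1\equiv u^0$ and $V\equiv v^1$. Multiplying by $\epsilon$ and combining with \eqref{Mg} and \eqref{pressure}, we find that, modulo $\epsilon\cE$,
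\[
\cN(U^1)+\epsilon\nabla(p^1+q^1)=\epsilon\bigl(\cL v^1+\nabla p^1-g\bigr)-\bigl[\Phi^1_{zz}+a\Phi^1_z+M-(M\cdot\nu)\nu\bigr].
\]
The first term on the right is zero by \eqref{bulk}. The profile in the second vanishes for $x\in\Gamma_-$ by \eqref{Prandtl1}, so that term lies in $\epsilon\cE$ by \eqref{vanish}.

Since $\epsilon\nabla V\in\cE$ is bounded, $U^1$ satisfies the bound \eqref{shear} with the same $\kappa$. Proposition \ref{p:stab} therefore applies to $U^1$ with $j=1$. This gives \eqref{rate1} and completes the proof of Theorem \ref{t:main}.\qed

\begin{Remark}[The correctors of \cite{MWW}]\label{r:same}
Take boundary normal coordinates $(\xi_1,\xi_2,\xi_3=d)$ with volume factor $J$. Apart from the cutoff, the extension \eqref{ext} keeps the contravariant components $\phi^{(1)},\phi^{(2)}$ of $\phi$ independent of $\xi_3$. So $\cC\widetilde\phi=\curl\psi$, where $\psi$ has covariant components
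\[
\psi_i=(-1)^{i-1}\epsilon\rho J\int_0^{\xi_3/\epsilon}\phi^{(3-i)}\,dz\quad(i=1,2),\qquad\psi_3=0.
\]
For $\phi=-e^{-az}b$, this is the potential of \cite[Section 3]{MWW}, summed over the partition of unity. For $\phi=\phi^1$, it is the potential of \cite[Section 5.2]{MWW}, where the integrals are evaluated and the index of the coefficients should read $3-i$ throughout. The sources called $\mathcal M$ and $\mathcal Q$ there correspond to $M|_{\Gamma_-}$ and $-\cL\zeta^0$. The notation of \cite{MWW} allows them to keep terms with an extra factor $\epsilon$. By linearity, keeping these adds terms $\epsilon^2(v+\cC\Phi)$ to $U^1$. Such terms are $O(\epsilon^2)$ in $L^2$ and $O(\epsilon^{3/2})$ in $H^1$, so \eqref{rate1} holds with either convention.
\end{Remark}

\appendix

\section{Smoothness of the Interior Corrector}\label{s:app}

\begin{Proposition}\label{p:bulk}
Under \eqref{H}, problem \eqref{bulk} has a unique smooth solution $v^1$ on $[0,T_0]$.
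\end{Proposition}

As in the nonlinear theory \cite{AKM,GKM}, the proof combines transport from the inlet with a gain of elliptic regularity near it. Let $P$ be the Leray projection onto divergence-free fields tangent to $\Gamma$. We use two classical facts \cite[Chapter I]{Temam}. First, $P$ is bounded on every $H^l(\Omega)$. Second, for smooth boundary data of zero total flux, the Stokes problem has a smooth solution, and the solution map is bounded from $H^{l-1/2}(\Gamma)$ to $H^l(\Omega)$ for $l\ge1$. We write $u=u^0$, and call a smooth function \emph{flat} if it vanishes to infinite order at $t=0$.

\begin{proof}
Uniqueness follows from the $L^2$ energy estimate, in which the only boundary term is $\frac12\int_{\Gamma_-}a|v|^2\ge0$.

\smallskip
\emph{Step 1. Reduction to a flat force.} For $0\le\epsilon\le1$ and small $t$,
\[
\partial_tv^\epsilon=P\bigl(f-\partial_t\cU-u^\epsilon\cdot\nabla u^\epsilon+\epsilon\Delta u^\epsilon\bigr).
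\]
Differentiating in $t$ gives a recursion for $c_j(\epsilon)=\partial_t^jv^\epsilon|_{t=0}$. It shows that $c_j$ is a polynomial in $\epsilon$ with smooth divergence-free coefficients. This polynomial vanishes on $\Gamma$ for all $\epsilon\in(0,1]$, so each coefficient does. For the constant coefficients, this says that $b$, and hence $\zeta^0$, is flat.

Borel's construction gives a smooth field $Y=\sum_j\chi_j(t)c_j'(0)$ with $\partial_t^jY|_{t=0}=c_j'(0)$ for all $j$. It is divergence-free and vanishes on $\Gamma$ and at $t=0$. The terms linear in $\epsilon$ in the recursion say that $P(\cL Y-\Delta u)$ is flat. So $F=P(g-\cL Y)$ is flat. It now suffices to find a flat, divergence-free $v$ with the boundary conditions of \eqref{bulk} and $P\cL v=F$, and to set $v^1=Y+v$.

\smallskip
\emph{Step 2. Transport.} Let $G=PG$ be flat. Since $u$ is transversal to $\Gamma$, the method of characteristics gives a flat solution of
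\[
\partial_tm+u\cdot\nabla m-m\cdot\nabla u=G,\qquad m|_{\Gamma_+}=0.
\]
Taking the divergence shows that $\dv m$ is transported by $u$. On $\Gamma_+$, where $m=0$, the normal component of the equation reads $(u\cdot n)\dv m=G\cdot n=0$. Hence $\dv m=0$, and
\begin{equation}\label{mcurl}
\partial_tm=G-\curl(m\times u).
\end{equation}

For $k\ge1$, let $\|m\|_k$ be the sum of the $L^2((0,T_0)\times\Omega)$ norms of $e^{-\lambda t}\partial^\gamma m$ over all space-time derivatives of order at most $k$. Define $|m|_{k,\pm}$ in the same way, with $\Gamma_\pm$ in place of $\Omega$. Below, $C$ depends on $k$ but not on $\lambda$. The energy estimate for the differentiated equations is
\[
\lambda\|m\|_k^2+|m|_{k,-}^2\le C\bigl(\|m\|_k^2+\|G\|_k\|m\|_k+|m|_{k,+}^2\bigr).
\]
On $\Gamma_+$, the equation expresses the derivatives of $m$ of order at most $k$ through those of $G$ of order less than $k$. By the trace inequality, $|m|_{k,+}^2\le C\|G\|_{k-1}\|G\|_k$, and flatness gives $\lambda\|G\|_{k-1}\le C\|G\|_k$. Thus, for large $\lambda$,
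\begin{equation}\label{mest}
\|m\|_k+|m|_{k,-}\le C\lambda^{-1/2}\|G\|_k.
\end{equation}

\smallskip
\emph{Step 3. Boundary conditions.} Write $m=Pm+\nabla q$, with $q$ of mean zero. Then $q$ is harmonic, and $\partial_nq=m\cdot n$ vanishes on $\Gamma_+$. Let $r$ solve the Stokes problem with $r=\nabla q$ on $\Gamma_+$ and $r=0$ on $\Gamma_-$. The field
\[
v=m-\nabla q+r
\]
is flat and divergence-free, is tangent to $\Gamma_-$, and vanishes on $\Gamma_+$.

Testing against the solution of $\Delta\theta=q$, $\partial_n\theta=0$ gives $\|q\|\le C\|m\cdot n\|_{H^{-1}(\Gamma_-)}$. Near $\Gamma_+$, local elliptic regularity bounds every derivative of $q$ by $\|q\|$. Consequently, for all $j$ and $l$,
\[
\|\partial_t^jr\|_{H^l(\Omega)}\le C_l\|\partial_t^j(m\cdot n)\|_{H^{-1}(\Gamma_-)}.
\]
By \eqref{mcurl}, $\partial_t(m\cdot n)=-n\cdot\curl(m\times u)$ on $\Gamma_-$, and this involves only first tangential derivatives of $m\times u$. It follows that
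\begin{equation}\label{rest}
\|r\|_{k+1}\le C|m|_{k,-}.
\end{equation}

\smallskip
\emph{Step 4. Conclusion.} We have $\cL m=G+2m\cdot\nabla u$ and $\cL\nabla q=\nabla(\partial_tq+u\cdot\nabla q)+(\curl u)\times\nabla q$. Hence
\[
P\cL v=G+KG,\qquad KG:=P\bigl(2m\cdot\nabla u-(\curl u)\times\nabla q+\cL r\bigr).
\]
The linear operator $K$ preserves flatness and does not depend on $k$ or $\lambda$. By \eqref{mest} and \eqref{rest}, $\|KG\|_k\le C\lambda^{-1/2}\|G\|_k$. For each $k$, we choose $\lambda$ so that $C\lambda^{-1/2}\le1/2$. The series $G=\sum_{i\ge0}(-K)^iF$ therefore converges in every $H^k((0,T_0)\times\Omega)$. Its sum is flat and satisfies $PG=G$ and $G+KG=F$, so the corresponding $v$ solves $P\cL v=F$.
\end{proof}

\end{document}
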